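\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathrm{opt}}

\title{A Simple 2-Approximation for Prize-Collecting Variants of TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the \emph{Prize-collecting Ordered Traveling Salesman Problem} (PCOTSP) has a deterministic $2$-approximation algorithm. This implies the $2.097$-approximation theorem of Alimi, M\"omke and Ruderer [MFCS 2025] and answers their question whether the factor $2$ can be reached.

The algorithm grows Goemans--Williamson moats once. It then joins consecutive terminals by shortest paths, giving a discount for the moats that no earlier path has visited, and attaches further vertices by a doubled forest. It needs no linear programming, sampling or matching, and it has no parameters.

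The same proof gives the factor $2$ for Prize-collecting Multi-Path TSP, where the previous factor was $2.41$.
\end{abstract}

\section{Introduction}

In the metric traveling salesman problem (TSP), one looks for a shortest cycle through all points of a finite metric space. The factor $\frac32$ of Christofides~\cite{Chr} and Serdyukov~\cite{Ser} stood for more than forty years, until Karlin, Klein and Oveis Gharan~\cite{KKO} lowered it by a small constant.

In the \emph{prize-collecting} version (PCTSP), each vertex carries a penalty that can be paid instead of visiting it. Bienstock, Goemans, Simchi-Levi and Williamson~\cite{BGSW} obtained the factor $2.5$, and Goemans and Williamson~\cite{GW} reached $2$ by growing moats. After a series of improvements~\cite{ABHK,Goe,BN}, Blauth, Klein and N\"agele~\cite{BKN} arrived at $1.599$. Recently Li~\cite{Li1} obtained $1.556$, and Alimi~\cite{Ali} a factor just below $\frac32$.

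In \emph{Ordered TSP}, the tour must pass through $k$ terminals in a prescribed order. In \emph{Multi-Path TSP}, the vertices must be covered by $k$ paths with prescribed endpoints. Armbruster, Mnich and N\"agele~\cite{AMN} and B\"ohm, Friggstad, M\"omke and Spoerhase~\cite{BFMS} approximated the first problem within $\frac32+\frac1e$, and the latter authors approximated the second within $2.214$. Alimi and Ruderer~\cite{AR} have lowered these factors to $1.791$ and $1.884$.

Alimi, M\"omke and Ruderer~\cite{AMR} studied the prize-collecting versions of these two problems and proved the factors $2.097$ and $2.41$. They asked whether $2$ is attainable for the ordered problem. For constant $k$, a reduction of Li~\cite{Li2} transfers any factor for PCTSP to both problems with arbitrarily small loss. Here, as in~\cite{AMR}, $k$ is part of the input.

\subsection{Our Contribution and Overview of Techniques}

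In both problems the input includes a complete graph $G=(V,E)$, metric lengths $c\colon E\to\mathbb Q_{\ge0}$ and penalties $\pi\colon V\to\mathbb Q_{\ge0}$.

\begin{definition}
An instance of \emph{Prize-collecting Ordered TSP (PCOTSP)} also specifies terminals $o_1,\dots,o_k$, with $k\ge1$. A solution is a tour $C$ that visits the terminals in this cyclic order. Its value, to be minimized, is $c(C)+\pi(V\setminus V(C))$.
\end{definition}

\begin{definition}
An instance of \emph{Prize-collecting Multi-Path TSP (PC-Multi-Path-TSP)} also specifies terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. A solution consists of one $s_i$-$t_i$-path for each $i$. Its value, to be minimized, is the total length of the paths plus the penalties of the vertices on none of them.
\end{definition}

\begin{theorem}\label{thm:ordered}
PCOTSP has a deterministic polynomial-time $2$-approximation algorithm.
\end{theorem}

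\begin{theorem}\label{thm:multi}
PC-Multi-Path-TSP has a deterministic polynomial-time $2$-approximation algorithm.
\end{theorem}

The proof of the factor $2.097$ in~\cite{AMR} rounds a linear program. It relies on splitting off, a decomposition of fractional strolls into trees, the Bridge Lemma of~\cite{BFMS}, the $T$-join polyhedron and the PCTSP algorithm of~\cite{BKN}. These are combined through two random thresholds and a numerical optimization. The only outside fact our proof uses is that shortest paths can be computed in polynomial time.

Moat growing assigns to every set $U$ of non-terminals a potential $\Phi(U)$. If all vertices outside $U$ are already visited, then $2\Phi(U)$ pays for picking up part of $U$ by a doubled forest and for the penalties of the rest. We choose the $k$ paths between consecutive terminals one at a time. Let $U_i$ be the set of non-terminals missed by the first $i$ paths. The $i$th path is a shortest path under discounted lengths, and its discount turns out to be exactly $\Phi(U_{i-1})-\Phi(U_i)$. If $D$ is the total discounted length of the paths, our solution therefore has value at most
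\[
 \underbrace{D+\Phi(U_0)-\Phi(U_k)}_{\text{paths}}
 \;+\underbrace{2\Phi(U_k)}_{\text{forest and penalties}}
 =\;\Phi(U_0)+\bigl(D+\Phi(U_k)\bigr).
\]
Both $\Phi(U_0)$ and $D+\Phi(U_k)$ are lower bounds on the optimum.

Several of the ingredients are known. The growth process is that of Goemans and Williamson~\cite{GW}. The bound for a forest pruned towards roots chosen after the growth (our Lemma~\ref{lem:forest}) appears in Alimi~\cite[Lemma~4.2]{Ali}, who traces it to Archer, Bateni, Hajiaghayi and Karloff~\cite{ABHK}; we include a full proof. Alimi's PCTSP algorithm is the closest to ours in technique. It gives a single $T$-join discounts for the moats it visits, and then attaches a doubled forest. Alimi and Ruderer~\cite{AR} show that terminal paths plus a doubled forest give the factor $2$ when there are no penalties, with the paths sampled from a linear program. Rerouting a path so that it enters each set of a laminar family at most once is used in~\cite{STV} and~\cite{Ali}.

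What we add is the greedy choice of the $k$ paths, in which a discount is withdrawn as soon as it is used, and the comparison with the two lower bounds above. This comparison is modeled on the analysis of greedy submodular maximization over a partition matroid~\cite{FNW}; see~\cite{NET} for a version with linear costs.

\section{Prize-collecting Ordered TSP}\label{sec:alg}

This section presents the algorithm and shows that it returns a feasible tour in polynomial time.

\subsection{Preliminaries and Definitions}

Let $O$ be the set of terminals, and put $(s_i,t_i)=(o_i,o_{i+1})$, where $o_{k+1}=o_1$. We write $\opt$ for the optimum value and $\delta(S)$ for the set of edges with exactly one endpoint in $S$.

The \emph{growth process} maintains a forest $F\subseteq E$, initially empty. A \emph{component} is the vertex set of a connected component of the current graph $(V,F)$. A \emph{cluster} is a set that is or has been a component. Every cluster $S$ has a weight $w_S$, the width of its moat, which is $0$ when $S$ is formed. For $X\subseteq V\setminus O$, let
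\[
 \Phi(X)=2\sum_{S\subseteq X}w_S .
\]
Here and below, sums over $S$ range over clusters. An edge $e$ is \emph{tight} if $\sum_{S:\,e\in\delta(S)}w_S=c(e)$. A cluster $S$ is \emph{saturated} if it contains no terminal and $\Phi(S)=\pi(S)$. A component is \emph{active} if it contains no terminal and is not saturated. While there is an active component, we perform one of two steps.
\begin{itemize}
\item \emph{Merge.} If some tight edge joins two different components, add one such edge to $F$.
\item \emph{Raise.} Otherwise, increase the weights of all active components at the same rate, until an edge between two components becomes tight or an active component becomes saturated.
\end{itemize}

Any two clusters are disjoint or nested, and every cluster induces a subtree of $F$. A saturated cluster stays saturated, because no weight inside it is raised again. There are fewer than $|V|$ merges and fewer than $2|V|$ clusters, and each raise saturates a cluster or is followed by a merge. Hence there are $O(|V|)$ steps. The amount of each raise is a current slack divided by $1$ or $2$, so all numbers have polynomial size. From now on $F$, $w$ and $\Phi$ refer to the end of the process.

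\begin{lemma}\label{lem:growth}
(i) Every edge $e$ satisfies $\sum_{S:\,e\in\delta(S)}w_S\le c(e)$, with equality if $e\in F$.
(ii) Every $X\subseteq V\setminus O$ satisfies $\Phi(X)\le\pi(X)$.
\end{lemma}

\begin{proof}
The sum in (i) grows only while $e$ joins two components and is not tight, and only tight edges enter $F$. For terminal-free clusters, (ii) holds throughout the process: both sides add up in a merge, and a raise stops at equality. For general $X$, sum over the maximal clusters contained in $X$.
\end{proof}

For $X\subseteq V\setminus O$, define the \emph{discounted lengths}
\[
 c_X(e)=c(e)-\sum_{S\subseteq X:\;e\in\delta(S)}w_S .
\]
They are nonnegative by Lemma~\ref{lem:growth}(i). Let $d_X(s,t)$ be the distance from $s$ to $t$ in $G$ under $c_X$. A larger set gives larger discounts, so
\begin{equation}\label{eq:mono}
 d_X(s,t)\le d_{Y}(s,t)\qquad\text{whenever } Y\subseteq X .
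\end{equation}

\subsection{Overview of the algorithm}

Algorithm~\ref{alg:main} lists the steps; the last two are explained below. The paths in Step~\ref{step:path} may intersect each other and may pass through other terminals. Dijkstra's algorithm finds them by minimizing the pair (discounted length, number of edges outside $F$) lexicographically. If $s_i=t_i$, then $P_i$ is a single vertex.

\begin{algorithm}[ht]
\caption{Greedy paths with moat discounts}\label{alg:main}
\begin{algorithmic}[1]
\State Run the growth process to obtain $F$ and $w$, and set $U_0=V\setminus O$
\For{$i=1,\dots,k$}
  \State Among the $c_{U_{i-1}}$-shortest $s_i$-$t_i$-paths, let $P_i$ have the fewest edges outside $F$\label{step:path}
  \State Set $U_i=U_{i-1}\setminus V(P_i)$
\EndFor
\State Prune $F$ to obtain a pickup forest $H$ and a set $N\subseteq U_k$ of omitted vertices
\State \Return the tour obtained by shortcutting $P_1,\dots,P_k$ and two copies of $H$
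\end{algorithmic}
\end{algorithm}

\subsubsection{Pruning and picking up}

Call the vertices of $P_1,\dots,P_k$ \emph{roots}. They form the set $V\setminus U_k$. A cluster is \emph{free} if it contains no root, that is, if it lies in $U_k$. We construct $H$ and $N$ in three stages.
\begin{enumerate}
\item[(a)] Each edge of $F$ merged two clusters. Let $H$ consist of the edges for which at least one of these two clusters is free.
\item[(b)] Let $N$ be the union of the free components of the final forest $F$. Delete from $H$ all edges inside~$N$.
\item[(c)] While some free saturated cluster $S$ has $|H\cap\delta(S)|=1$, add the vertices of $S$ to $N$ and delete from $H$ all edges with an endpoint in $S$.
\end{enumerate}
Every round of (c) deletes an edge, so there are fewer than $|V|$ rounds. At the end, no edge of $H$ touches~$N$.

\begin{lemma}\label{lem:connected}
Every vertex outside $N$ is connected to a root in $(V,H)$.
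\end{lemma}

\begin{proof}
After (a), each free cluster is connected in $H$, since it keeps all its edges of $F$. We claim that every vertex of a non-free cluster is then connected to a root. This is clear for singletons, and it is inherited when two non-free clusters merge. When a free cluster merges with a non-free one, the merging edge is kept, so the claim holds for their union too.

Thus the lemma holds after (b). A round of (c) preserves it, because a path with both ends outside $S$ needs two edges of $\delta(S)$ in order to meet $S$.
\end{proof}

\subsubsection{Obtaining the tour}\label{sec:tour}

By Lemma~\ref{lem:connected}, each tree of $H$ contains a vertex of some $P_i$. At one such vertex, insert into $P_i$ a closed walk that traverses every edge of the tree twice. This gives one $s_i$-$t_i$-walk for each $i$. Together the walks visit exactly $V\setminus N$ and have length $\sum_i c(P_i)+2c(H)$.

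Now skip every occurrence of a terminal in the interior of a walk, and keep only one occurrence in total of each visited non-terminal. By the triangle inequality, the length does not increase. Concatenating the resulting paths gives a tour on $V\setminus N$ that visits $o_1,\dots,o_k$ in order. Its value is at most
\begin{equation}\label{eq:value}
 \sum_{i=1}^k c(P_i)+2c(H)+\pi(N).
\end{equation}

\section{Analysis of Algorithm~\ref{alg:main}}\label{sec:analysis}

We first bound the terms of \eqref{eq:value} by means of $\Phi$, and then compare them with the optimum.

\subsection{Bounding the Penalties and the Pickup Cost}

The next proof is the degree count of Goemans and Williamson, applied with the enlarged root set as in~\cite{ABHK,Ali}.

\begin{lemma}\label{lem:forest}
$c(H)+\pi(N)\le\Phi(U_k)$.
\end{lemma}

\begin{proof}
The components removed in (b) are saturated, since they contain no terminal and the process has stopped. So $N$ is a union of saturated clusters. The maximal ones among them are disjoint, which gives $\pi(N)\le\Phi(N)$. It remains to prove $c(H)\le\Phi(U_k)-\Phi(N)$.

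Call a cluster \emph{surviving} if it is free and not contained in $N$. As all edges of $H$ are tight, the remaining inequality reads
\begin{equation}\label{eq:count}
 \sum_S w_S\,|H\cap\delta(S)|\;\le\;2\sum_{S\text{ surviving}}w_S .
\end{equation}
We keep the final $H$ and $N$ fixed and compare what one raise contributes to the two sides. Let $\mathcal C$ be the partition of $V$ into components at the start of this raise. Each surviving member of $\mathcal C$ contains no terminal, so it is either active or saturated at that time. Say that $a$ of them are active and $b$ are saturated. It suffices to show that $|H\cap\delta(S)|$, summed over all active $S\in\mathcal C$, is at most $2a$.

Let $H'$ be the set of edges of $H$ that join different members of $\mathcal C$. Discard the members contained in $N$, which no edge of $H$ touches. Contract each surviving member to a node, and contract all non-free members together to one more node. We claim that $H'$ is a forest on these $a+b+1$ nodes.

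Suppose it contains a cycle, possibly a loop or two parallel edges. Let $e$ be the edge of the cycle that entered $F$ last. By (a), one of the two clusters merged by $e$, say $A$, is free. Since $e$ entered $F$ after the raise, $A$ is a union of free members of $\mathcal C$, so it defines a cut in the contracted graph. No edge that entered $F$ before $e$ leaves $A$. Hence the cycle has exactly one edge in this cut, which is impossible.

It follows that
\[
 \sum_{S\in\mathcal C}|H\cap\delta(S)|=2|H'|\le 2a+2b .
\]
A surviving saturated cluster $S$ has $|H\cap\delta(S)|\ge2$, because Lemma~\ref{lem:connected} excludes the value $0$ and stage (c) excludes the value $1$. So the $b$ surviving saturated members contribute at least $2b$ to the sum, which leaves at most $2a$ for the active members. This proves \eqref{eq:count}.
\end{proof}

\subsection{Bounding the Path Costs}

\begin{lemma}\label{lem:path}
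For every $i$, we have $c(P_i)=d_{U_{i-1}}(s_i,t_i)+\Phi(U_{i-1})-\Phi(U_i)$.
\end{lemma}

\begin{proof}
Let $S\subseteq U_{i-1}$ be a cluster that $P_i$ meets, and let $u$ and $v$ be the first and last vertices of $P_i$ in $S$. The $u$-$v$-path $R$ in $F$ stays inside $S$. Let $e$ be an edge of $R$. A cluster $S'$ with $e\in\delta(S')$ meets $S$ without containing it, so $S'\subseteq S\subseteq U_{i-1}$. Since $e$ is tight, this gives $c_{U_{i-1}}(e)=0$.

Replacing the $u$-$v$-section of $P_i$ by $R$ therefore yields a shortest path again. By the tie-breaking rule, the section has no edge outside $F$, so it equals $R$. As $s_i,t_i\notin S$, the path $P_i$ has exactly two edges in $\delta(S)$.

The clusters in $U_{i-1}$ that $P_i$ does not meet are exactly the clusters in $U_i$. Hence
\[
 c(P_i)-c_{U_{i-1}}(P_i)
 =\sum_{S\subseteq U_{i-1}}w_S\,|E(P_i)\cap\delta(S)|
 =\Phi(U_{i-1})-\Phi(U_i).\qedhere
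\]
\end{proof}

\subsection{Bounding the Total Cost}

Both lower bounds on the optimum come from one inequality.

\begin{lemma}\label{lem:lower}
Every $X\subseteq V\setminus O$ satisfies $\ \Phi(X)+\sum_{i=1}^k d_X(s_i,t_i)\le\opt$.
\end{lemma}

\begin{proof}
Write an optimal solution as $s_i$-$t_i$-walks $P^*_1,\dots,P^*_k$, and let $N^*$ be the set of vertices it omits. A cluster $S\subseteq X$ that is not contained in $N^*$ is met by some $P_i^*$. This walk starts and ends outside $S$, so it crosses $\delta(S)$ at least twice. Therefore
\[
 \sum_{i=1}^k c(P_i^*)\;\ge\;\sum_{i=1}^k c_X(P_i^*)+\Phi(X)-\Phi(X\cap N^*).
\]
Now $c_X(P_i^*)\ge d_X(s_i,t_i)$ since $c_X\ge0$, and $\Phi(X\cap N^*)\le\pi(N^*)$ by Lemma~\ref{lem:growth}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Feasibility and the running time were shown in Section~\ref{sec:alg}. Summing Lemma~\ref{lem:path} over $i$, and using \eqref{eq:mono} with $U_k\subseteq U_{i-1}$, we get
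\[
 \sum_{i=1}^k c(P_i)\;\le\;\sum_{i=1}^k d_{U_k}(s_i,t_i)+\Phi(U_0)-\Phi(U_k).
\]
Adding twice the inequality of Lemma~\ref{lem:forest} gives
\begin{equation}\label{eq:final}
 \sum_{i=1}^k c(P_i)+2c(H)+2\pi(N)
 \;\le\;\Phi(U_0)+\Bigl(\Phi(U_k)+\sum_{i=1}^k d_{U_k}(s_i,t_i)\Bigr)
 \;\le\;2\,\opt ,
\end{equation}
where the last step applies Lemma~\ref{lem:lower} to $X=U_0$ and to $X=U_k$. By \eqref{eq:value}, the left-hand side is at least the value of the returned tour.
\end{proof}

\section{Prize-collecting Multi-Path TSP}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Run Algorithm~\ref{alg:main} on the given pairs, with $O=\{s_1,t_1,\dots,s_k,t_k\}$, and return the $k$ shortcut paths of Section~\ref{sec:tour} without concatenating them. That concatenation was the only step of the construction that needed $t_i=s_{i+1}$. The analysis only needs an optimal solution to consist of one $s_i$-$t_i$-walk for each $i$. Hence \eqref{eq:value} and \eqref{eq:final} hold unchanged.
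\end{proof}

\section{Discussion}

Although the algorithm solves no linear program, its guarantee also holds against fractional solutions. Let $x_1,\dots,x_k\in\mathbb R^E_{\ge0}$ and $y\in[0,1]^{V\setminus O}$ satisfy $x_i(\delta(S))\ge1$ for every set $S$ separating $s_i$ from $t_i$, and $\sum_i x_i(\delta(S))\ge2y_v$ whenever $v\in S\subseteq V\setminus O$. These cut constraints are implied by the stroll relaxations of~\cite{AMR}. Each $x_i$ supports a unit $s_i$-$t_i$-flow, so $c_X(x_i)\ge d_X(s_i,t_i)$. For every $X\subseteq V\setminus O$ we thus have
\begin{align*}
 \sum_{i=1}^k c(x_i)&\ge\sum_{i=1}^k d_X(s_i,t_i)+2\sum_{S\subseteq X}w_S\max_{v\in S}y_v,\\
 \sum_{v\notin O}\pi(v)(1-y_v)&\ge\int_0^1\Phi\bigl(\{v\in X: y_v\le\tau\}\bigr)\,d\tau
 =2\sum_{S\subseteq X}w_S\Bigl(1-\max_{v\in S}y_v\Bigr),
\end{align*}
where the second line uses Lemma~\ref{lem:growth}(ii). The sum of the two lines is Lemma~\ref{lem:lower} with the fractional value in place of $\opt$. So both relaxations, with the bounds $y_v\le1$, have integrality gap at most $2$.

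We have not tried to go below the factor $2$. Inequality \eqref{eq:final} pays for every penalty twice, and slack of this kind led to the first factors below $2$ for PCTSP~\cite{ABHK,Goe}. It would be interesting to know whether the factors of~\cite{AR} can be matched in the presence of penalties.

\end{document}
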